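\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\dG}{\dd\Gamma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\jn}[1]{\langle\nabla_{#1}\rangle}

\title{A short derivation of the time-dependent Gross-Pitaevskii equation for dipolar gases}
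\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Triay's theorem on the dynamics of $N$ bosons in $\R^3$ with a dipolar interaction $N^{3\beta-1}w(N^\beta(x-y))$. We obtain the convergence of the one-body density matrix for $\beta<2/5$ and the Bogoliubov norm approximation for $\beta<2/9$. The rates are at least as good as the original ones, and no sign condition on $w$ or $\widehat w$ is needed. The proof rests on a single Gr\"onwall estimate, for the resolvent of a penalized excitation energy. It uses neither a truncated dynamics nor a lower bound on the $N$-body Hamiltonian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bose-Einstein condensates of atoms with a large magnetic moment have been produced in the laboratory since 2005 \cite{Gri}, see \cite{Lah} for a review. Such atoms interact through a potential which decays only like $|x|^{-3}$ and which changes sign. The accepted model for the condensate is the dipolar Gross-Pitaevskii (GP) equation. To derive it from the $N$-body Schr\"odinger equation, one has to show that the attraction does not drive many particles out of the condensate.

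For repulsive short-range potentials $N^{3\beta-1}w(N^\beta\cdot)$ in three dimensions, the effective equation was derived by Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2}. The finer approximation in norm by the Bogoliubov dynamics was proved in \cite{LNS} for $\beta=0$, in \cite{NN17} for $\beta<1/2$ and in \cite{BNNS} for $\beta<1$. Short-range potentials with an attractive part were studied in \cite{Pic10,Cho,JP}. The dipolar case is due to Triay \cite{Tri}. His theorem gives the norm approximation for $\beta<1/6$ and the convergence of the one-body density matrix for $\beta<1/4$. When $0\le\widehat w\in L^1$, these ranges become $\beta<1/5$ and $\beta<3/8$.

The proof in \cite{Tri} uses the localization method of Nam and Napi\'orkowski \cite{NN19}. The generator $\cG_N$ of the excitation dynamics controls the kinetic energy only when the number of excitations $\cN$ is small. One therefore introduces an auxiliary dynamics, truncated to $\cN\le M$, and compares it first with the true dynamics and then with the Bogoliubov one. The first comparison needs a kinetic bound for the true dynamics, which is taken from a lower bound on the Hamiltonian. In two dimensions, Bo{\ss}mann, Dietze and Nam \cite{BDN} dispensed with this bound through a finer commutator analysis of the truncated dynamics, and Reichmann \cite{Rei} recently used two successive truncations in the stable case.

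In this paper we reprove Triay's theorem without any auxiliary dynamics. We add to $\cG_N$ a penalty $g(\cN)$ which grows like $\cN^5$. The sum $A=\cG_N+g(\cN)$ then controls the kinetic energy on the whole Fock space. The price is that its derivative along the flow is bounded by $A+A^2/M$ instead of $A$, so that Gr\"onwall's lemma does not apply to $A$. It does apply to the bounded operator $A/(A+M)$, because differentiating a resolvent produces two resolvents and these absorb the square. This one estimate gives the convergence of the density matrix. Applied also to the Bogoliubov dynamics, it gives the norm approximation.

Several ingredients are borrowed. The excitation map comes from \cite{LNSS,LNS}, and we write the generator as in \cite{BPPS}. Energy estimates for the generator plus a multiple of $\cN$ are used in \cite{LNS,NN17,NN19,Tri}. A Gr\"onwall argument for a \emph{bounded} function of $\cN$ is the basis of Pickl's method \cite{Pic10}, and $A/(A+M)$ is an analogue of his counting functionals which also sees the kinetic energy. Making a Hamiltonian positive by adding a term with a controlled commutator is an idea of Faris and Lavine \cite{FL}. To our knowledge, the combination of the penalty with the resolvent is new in this problem. None of the estimates of \cite{Tri} is used.

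\section{Setting and main result}

\subsection{The effective equation}

Throughout the paper $N\ge2$ and $w_N(x)=N^{3\beta}w(N^\beta x)$, where
\begin{equation}\label{eq:w}
w\in L^{6/5}(\R^3)\cap L^2(\R^3)\ \text{ is real and even,}\qquad \widehat w\in L^\infty(\R^3).
\end{equation}
Convolution with $w_N$ is then bounded on every $H^s(\R^3)$ uniformly in $N$, and
\begin{equation}\label{eq:scaling}
\|w_N\|_{L^{6/5}}=N^{\beta/2}\|w\|_{L^{6/5}},\qquad \|w_N\|_{L^2}=N^{3\beta/2}\|w\|_{L^2}.
\end{equation}
The potentials of \cite{Tri} are
\[
w=w_0+b\,\mathds 1_{|x|>R}K,\qquad K(x)=|x|^{-3}\,\Omega(x/|x|),
\]
with $w_0\in L^1\cap L^2$ even, and $\Omega\in L^2(\mathbb S^2)$ even and of mean zero. They satisfy \eqref{eq:w}. Indeed, the integrability is clear, and the Fourier transform of $\mathds 1_{R<|x|<R'}K$ at $k\ne0$ is
\[
\int_{\mathbb S^2}\Omega(\omega)\int_R^{R'}\frac{\cos(rk\cdot\omega)-\cos(r|k|)}{r}\,\dd r\,\dd\omega .
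\]
The inner integral is at most $2\log(|k|/|k\cdot\omega|)$ in modulus, so the whole expression is bounded by $C\|\Omega\|_{L^2}$, uniformly in $k$ and $R'$.

As in \cite{Tri}, the condensate $u=u_N\in C([0,T),H^1(\R^3))$ solves the approximate GP equation
\begin{equation}\label{eq:GP}
i\partial_tu=(-\Delta+V-\mu)u,\qquad V=w_N*|u|^2,\qquad \mu=\frac12\int_{\R^3}V|u|^2,
\end{equation}
with $\|u(t)\|_{L^2}=1$ and $T\in(0,\infty]$, and we assume that
\begin{equation}\label{eq:hyp_u}
\|u(t)\|_{H^1}\le C_1,\qquad \|u(t)\|_{H^4}\le C_4\,e^{C_1t}\qquad\text{for }0\le t<T.
\end{equation}
These are the hypotheses on $u$ in the main theorem of \cite{Tri}, where $C_1$ depends on $\|u(0)\|_{H^1}$ and $C_4$ on $\|u(0)\|_{H^4}$. We refer to \cite[Proposition 1]{Tri} for conditions under which they hold, and for the convergence of $u_N$ to the solution of the dipolar GP equation. Neither is needed below.

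The letter $C$ denotes constants depending only on $w$ and $C_1$. Given a final time $\tau<T$, the symbol $C_\tau$ denotes constants of the form $C''e^{C\tau}$, where $C''$ may also depend on $C_4$ and on the constant $C_0$ in \eqref{eq:hyp_Psi}. Both may change from line to line.

The function $\nu(t)=1+\|u(t)\|_{L^\infty}^2$ will be the rate in our Gr\"onwall argument. The bound on its integral below serves only to make the final constants exponential in time rather than doubly exponential.

\begin{prop}\label{prop:u}
We have $u\in C^1([0,T),H^2(\R^3))$ and, for $0\le t\le\tau<T$,
\[
\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^2}+\nu(t)\le C_\tau,\qquad \int_0^\tau\nu(s)\,\dd s\le C(1+\tau).
\]
\end{prop}

\begin{proof}
Since $H^4$ is an algebra, $(V-\mu)u$ is bounded by $C_\tau$ in $H^4$. By Duhamel's formula $u$ is continuous in $H^4$, and the regularity and the first bound follow from \eqref{eq:GP}.

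The endpoint Strichartz estimate \cite{KT} states that a solution of $i\partial_tv=-\Delta v+F$ on $I=[t_0,t_1]$ satisfies $\|v\|_{L^2(I,L^6)}\le C\|v(t_0)\|_{L^2}+C\|F\|_{L^{4/3}(I,L^{3/2})}$. We apply it to $v=e^{-i\int_0^t\mu}u$ and to $\nabla v$. By the H\"older and Sobolev inequalities,
\[
\|Vu\|_{W^{1,3/2}}\le C\|V\|_{H^1}\|u\|_{H^1}\le C\||u|^2\|_{H^1}\le C\|u\|_{L^\infty}.
\]
As $W^{1,6}\subset L^\infty$, the finite number $y=\|u\|_{L^2(I,L^\infty)}$ satisfies $y\le C+C|I|^{1/4}y$. Hence $y\le C$ on all intervals shorter than a constant depending only on $w$ and $C_1$. It remains to sum over such intervals.
\end{proof}

\subsection{Main result: condensation and norm approximation}

Let $\cH=L^2(\R^3)$, let $\cH^n$ be its $n$-fold symmetric tensor power, and let $\cF=\bigoplus_{n\ge0}\cH^n$ be the Fock space, with number operator $\cN$. We consider $\Psi_N(t)=e^{-itH_N}\Psi_N(0)$, where $\Psi_N(0)\in\cH^N$ is normalized and
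\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{i<j}w_N(x_i-x_j).
\]
Its one-body density matrix, normalized to have trace one, is denoted by $\Gamma^{(1)}_{\Psi_N(t)}$.

Set $P(t)=|u(t)\rangle\langle u(t)|$, $Q(t)=1-P(t)$ and $\cH_+(t)=Q(t)\cH$. The excitation map of \cite{LNSS} is the unitary operator
\[
U_N(t):\ \cH^N\to\cF^{\le N}(\cH_+(t))\subset\cF,\qquad \sum_{k=0}^Nu(t)^{\otimes(N-k)}\otimes_sf_k\ \longmapsto\ \bigoplus_{k=0}^Nf_k .
\]
We write $\Phi_N(t)=U_N(t)\Psi_N(t)$. This vector is to be compared with the solution $\Phi(t)=(\varphi_k(t))_{k\ge0}$ of the Bogoliubov equation
\begin{equation}\label{eq:Bog}
i\partial_t\Phi=\bH(t)\Phi,\qquad\Phi(0)=\Phi_N(0),\qquad \bH=\dG(-\Delta+V-\mu)+\bK_1+\bK_2+\bK_2^*.
\end{equation}
Here $\bK_1=\dG(K_1)$ and $\bK_2=\frac12\iint K_2(x,y)a_x^*a_y^*\,\dd x\,\dd y$, with
\[
K_1f=Q\big[u\,w_N*(\overline u\,Qf)\big],\qquad K_2=(Q\otimes Q)\big[u(x)w_N(x-y)u(y)\big].
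\]
The solution is understood as in \cite[Section 2.2]{Tri} and \cite[Theorems 7 and 8]{LNS}. We use only that $\Phi$ is continuous in $\cF$, has norm one, belongs to $\cF(\cH_+(t))$, and solves \eqref{eq:Bog} when tested against vectors in the form domain of $\dG(1-\Delta)$.

\begin{theo}[Main Theorem]\label{theo:main}
Let $0<\beta<2/5$, let $w$ satisfy \eqref{eq:w}, and let $u$ be a solution of \eqref{eq:GP} satisfying \eqref{eq:hyp_u}. Assume that
\begin{equation}\label{eq:hyp_Psi}
\tr\Big((1-\Delta)^{1/2}Q(0)\Gamma^{(1)}_{\Psi_N(0)}Q(0)(1-\Delta)^{1/2}\Big)\le C_0N^{\beta-1}.
\end{equation}
Then the following holds for all $N\ge2$ and $t\in[0,T)$, with $C$ depending only on $w,C_1$ and $C''$ depending only on $w,C_0,C_1,C_4$.
\begin{enumerate}
\item If $\beta<2/9$, then
\begin{equation}\label{eq:norm}
\Big\|\Psi_N(t)-\sum_{k=0}^Nu(t)^{\otimes(N-k)}\otimes_s\varphi_k(t)\Big\|^2\le C''e^{Ct}N^{-(2-9\beta)/6}.
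\end{equation}
\item For all $\beta<2/5$,
\begin{equation}\label{eq:trace}
\big\|\Gamma^{(1)}_{\Psi_N(t)}-|u(t)\rangle\langle u(t)|\big\|_{\mathfrak S_1}\le C''e^{Ct}\big(N^{-(1-\beta)/2}+N^{-(2-5\beta)/2}\big).
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}[Comparison with \cite{Tri}]
The main theorem of \cite{Tri} bounds the left sides of \eqref{eq:norm} and \eqref{eq:trace} by $C_\alpha e^{C't}N^{-\alpha}$ in four cases.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
case & left side of & assumptions & range of $\alpha$\\ \hline
(1) & \eqref{eq:norm} & $\beta<1/6$ & $\alpha<\min\big(\frac{1-6\beta}4,\frac{2-7\beta}4\big)$\\
(2) & \eqref{eq:trace} & $\beta<1/4$ & $\alpha<\min\big(\frac{3-10\beta}4,\frac{1-4\beta}4\big)$\\
(3a) & \eqref{eq:norm} & $\beta<1/5$, $\ 0\le\widehat w\in L^1$ & $\alpha<\min\big(\frac{3-10\beta}4,\frac{1-5\beta}4\big)$\\
(3b) & \eqref{eq:trace} & $\beta<3/8$, $\ 0\le\widehat w\in L^1$ & $\alpha<\min\big(\frac{1-\beta}2,\frac{2-5\beta}2,\frac{3-8\beta}4\big)$
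\end{tabular}
\end{center}
Theorem \ref{theo:main} contains all four, with the same dependence of the constants. Indeed, $\frac{1-6\beta}4\le\frac{1-5\beta}4\le\frac{2-9\beta}6$ for $\beta\le\frac13$, and $\frac{1-4\beta}4\le\min\big(\frac{1-\beta}2,\frac{2-5\beta}2\big)$ for $\beta\le\frac12$.
\end{rem}

\begin{rem}[The initial condition]
In \cite{Tri} the right side of \eqref{eq:hyp_Psi} is the smaller quantity $C_0N^{-1}$, and the left side is printed with $-\Delta$ in place of $1-\Delta$. It has to be read with $1-\Delta$, as in \cite{NN19,BDN}. The proof in \cite{Tri} uses $\langle\Phi(0),\cN\Phi(0)\rangle\le C$, and with $-\Delta$ alone the statement is false. To see this, take a normalized $v_N\perp u(0)$ with Fourier support in $\{|k|\le N^{-1/2}\}$. Then $\Psi_N(0)=v_N^{\otimes N}$ satisfies the printed condition, but the left side of \eqref{eq:trace} equals $2$ at $t=0$.
\end{rem}

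Section \ref{sec:method} contains the proof of Theorem \ref{theo:main}. We fix $\tau<T$ and work on $[0,\tau]$.

\section{The resolvent method}\label{sec:method}

\subsection{Presentation of the method}

We first recall the equation for $\Phi_N$, in the form used in \cite{BPPS}. With $h=-\Delta+V-\mu$ we have
\[
H_N=\sum_{j=1}^Nh_j+\mathcal W,\qquad \mathcal W=\frac1{N-1}\sum_{i<j}W(x_i,x_j),
\]
where $W(x,y)=w_N(x-y)-V(x)-V(y)+2\mu$. The propagator of $h(t)$ maps $u(0)$ to $u(t)$, so its second quantization intertwines $U_N(0)$ and $U_N(t)$. Hence $i\partial_t\Phi_N=(\dG(h)+U_N\mathcal WU_N^*)\Phi_N$.

We expand $\mathcal W$ in an orthonormal basis $(e_j)_{j\ge0}$ with $e_0=u$, and write $a_j=a(e_j)$. Since $\int|u(x)|^2W(x,y)\,\dd x=0$, all the terms in which a particle both enters and leaves in the state $u$ vanish. For $j,k\ge1$, conjugation by $U_N$ leaves $a_j^*a_k$ unchanged, and turns $a_j^*a_0$ into $a_j^*\sqrt{N-\cN}$ and $a_0^*a_0$ into $N-\cN$, see \cite{LNSS}. This gives $i\partial_t\Phi_N=\cG_N\Phi_N$ with
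\begin{equation}\label{eq:G}
\cG_N=\dG(h)+\bK_1\chi_1(\cN)+\big(\bK_2\chi_2(\cN)+\bK_3\chi_3(\cN)+\hc\big)+\bK_4\chi_4(\cN).
\end{equation}
The cubic and quartic terms are
\begin{align*}
\bK_3&=\sum_{j,k,l}\langle e_j\otimes e_k,K_3e_l\rangle\,a_j^*a_k^*a_l,& K_3f&=(Q\otimes Q)W(u\otimes Qf),\\
\bK_4&=\frac12\sum_{j,k,l,m}\langle e_j\otimes e_k,K_4\,e_l\otimes e_m\rangle\,a_j^*a_k^*a_la_m,& K_4&=(Q\otimes Q)W(Q\otimes Q).
\end{align*}
The coefficients vanish for $n>N$, and for $n\le N$ they are
\[
\chi_1=\frac{N-n}{N-1},\qquad\chi_2=\frac{\sqrt{(N-n)(N-n-1)}}{N-1},\qquad\chi_3=\frac{\sqrt{N-n}}{N-1},\qquad\chi_4=\frac1{N-1}.
\]
All we need to know about them is that, for every $n\ge0$,
\begin{equation}\label{eq:chi}
|\chi_1-1|,\ |\chi_2-1|\le\min\Big(1,\frac{2(n+1)}N\Big),\qquad 0\le\chi_3\le2N^{-1/2},\qquad 0\le\chi_4\le2N^{-1}.
\end{equation}

We regard $\cG_N$ as an operator on the whole of $\cF$. The Bogoliubov Hamiltonian $\bH$ is also of the form \eqref{eq:G}, with $\chi_1=\chi_2=1$ and $\chi_3=\chi_4=0$. We can therefore treat both evolutions at once, and we let $(\cG,\Theta)$ stand for either $(\cG_N,\Phi_N)$ or $(\bH,\Phi)$. We write
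\[
\cG=\dG(-\Delta)+\cV,\qquad\cV=\sum_{\ell=-2}^2\cV_\ell,
\]
where $\cV_\ell=\cV_{-\ell}^*$ maps $\cH^n$ to $\cH^{n+\ell}$.

Let $\Lambda\ge1$ be a large parameter, to be chosen of the form $C_\tau$. We define
\begin{equation}\label{eq:g}
M=\Lambda^{-3}N^{1-3\beta/2},\qquad g(n)=\Lambda^4N^\beta+\Lambda\Big(n+\frac{n^5}{M^4}\Big),
\end{equation}
and, writing $g$ for $g(\cN)$,
\[
S=\dG(-\Delta)+g,\qquad A(t)=\cG(t)+g=S+\cV(t).
\]
The powers of $\Lambda$ only absorb constants. \emph{We assume that $M\ge1$ until the proof of Theorem \ref{theo:main}.}

Let $\cD$ be the domain of $S$. For fixed $N$, the term $\bK_4\chi_4(\cN)$ lives on $\cF^{\le N}$ and has relative bound zero with respect to $\dG(-\Delta)$, because $w\in L^2$. The other terms of $\cV$ are $(\cN+1)$-bounded. Thus $A(t)$ is self-adjoint on $\cD$, and by Proposition \ref{prop:u} it is a $C^1$ family of bounded operators from $\cD$ to $\cF$. Moreover,
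\begin{equation}\label{eq:weak}
\Theta\in C([0,\tau],\cF)\cap C^1([0,\tau],\cD^*),\qquad i\partial_t\Theta=\cG\Theta\ \text{ in }\cD^*.
\end{equation}
For $\Phi_N$ this follows from the computation above when $\Psi_N(0)\in H^2(\R^{3N})$, and by density in general.

\subsection{Estimate on the kinetic energy}

We do not bound the kinetic energy of $\Theta$ itself. We show instead that $\Theta$ is close in norm to a vector of small energy, which almost solves the same equation.

\begin{prop}[Kinetic estimate for the regularized state]\label{prop:main}
One can choose $\Lambda=C_\tau$, the same for both evolutions, such that $A(t)\ge0$ and the following holds. Let $1\le L\le M$ and
\[
Z(t)=L\,(A(t)+L)^{-1},\qquad\psi(t)=Z(t)\Theta(t).
\]
Then $\psi\in C([0,\tau],\cD)\cap C^1([0,\tau],\cF)$ and, for all $t\le\tau$ and $\xi\in\cD$,
\begin{gather}
L\|\Theta-\psi\|^2+\langle\psi,S\psi\rangle+L^{-1}\langle g\psi,S\psi\rangle\le C_\tau N^\beta,\label{eq:main1}\\
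|\langle\xi,\partial_t\psi+i\cG\psi\rangle|\le C_\tau N^{\beta/2}L^{-1}\|S^{1/2}\xi\|.\label{eq:main2}
\end{gather}
\end{prop}

The interaction enters only through the next lemma, which is proved in Section \ref{sec:bounds}. We use the notation
\[
\|X\|_S=\|S^{-1/2}XS^{-1/2}\|_{\op},\qquad\varepsilon(n)=\min\Big(1,\sqrt{(n+1)/M}\Big).
\]

\begin{lem}\label{lem:bounds}
There is $\kappa=C_\tau\ge1$ such that, for all $\Lambda\ge\kappa$, $t\le\tau$ and $|\ell|\le2$,
\begin{align}
\|\cV_\ell\|_S+\|\partial_t\cV_\ell\|_S&\le C\kappa/\Lambda,\label{eq:V1}\\
\|\cV_\ell\|_S&\le C\nu(t)/\Lambda\qquad\text{if }\ell\ne0,\label{eq:V2}\\
\|(\cG_N-\bH)\,\varepsilon(\cN)^{-1}\|_S&\le C.\label{eq:V3}
\end{align}
\end{lem}

We will move weights through these operators by the following rule. Let $\rho>0$ satisfy $C^{-1}\le\rho(n+1)/\rho(n)\le C$, and let $X$ change the number of particles by $\ell$, with $|\ell|\le2$. Then $\rho(\cN)X\rho(\cN)^{-1}$ is the product of $X$ with a bounded function of $\cN$, and therefore
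\begin{equation}\label{eq:shift}
\|\rho(\cN)X\rho(\cN)^{-1}\|_S\le C\|X\|_S.
\end{equation}
Since $M\ge1$, this applies to fixed powers of $g$, of $1+g/L$ and of $\varepsilon$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: Coercivity.} By \eqref{eq:V1} and \eqref{eq:shift}, we can take for $\Lambda$ a large constant times $\kappa$, so that $\|\cV\|_S\le1/2$ and $\|g^{1/2}\cV g^{-1/2}\|_S\le1/2$. The first bound gives
\begin{equation}\label{eq:AS}
S/2\le A\le2S.
\end{equation}
The second gives $|\langle g\xi,\cV\xi\rangle|\le\frac12\langle g\xi,S\xi\rangle$ for $\xi\in\cD$. As $S\ge g$ and $S$ commutes with $g$, we obtain
\[
\|g\xi\|^2\le\langle g\xi,S\xi\rangle\le2\operatorname{Re}\langle g\xi,A\xi\rangle\le2\|g\xi\|\,\|A\xi\|,
\]
and hence $\langle g\xi,S\xi\rangle\le4\|A\xi\|^2$. In other words, the operator $Y=S(1+g/L)$ satisfies $Y\le4A(A+L)/L$ as a form on $\cD$. Since $Z^2A(A+L)=L^2(1-Z)$, it follows that
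\begin{equation}\label{eq:YZ}
\|Y^{1/2}Z\xi\|^2\le4L\langle\xi,(1-Z)\xi\rangle\qquad\text{for all }\xi\in\cF.
\end{equation}

\emph{Step 2: The derivative of $A$ along the flow.} This derivative is the following form on $\cD$:
\[
B=\partial_t\cG+i[\cG,g]=\partial_t\cV+i\sum_{\ell\ne0}\cV_\ell\big(g(\cN)-g(\cN+\ell)\big).
\]
For $|\ell|\le2$ and $n,n+\ell\ge0$ we have
\[
|g(n+\ell)-g(n)|\le C\Lambda\big(1+n^4/M^4\big)\le C\Lambda\big(1+g(n)/L\big),
\]
because $n^4/M^4\le1+n^5/M^5$ and $L\le M$. The factor $\Lambda$ is cancelled by \eqref{eq:V2}. We use \eqref{eq:shift} to put one factor $(1+g/L)^{1/2}$ on each side of $\cV_\ell$, and \eqref{eq:V1} to bound $\partial_t\cV$. This yields
\begin{equation}\label{eq:B}
|\langle\xi,B\xi'\rangle|\le C\nu(t)\,\|Y^{1/2}\xi\|\,\|Y^{1/2}\xi'\|\qquad\text{for }\xi,\xi'\in\cD.
\end{equation}

\emph{Step 3: Gr\"onwall's lemma.} The operator $Z$ is a $C^1$ function of time as a map from $\cF$ to $\cD$, and by duality as a map from $\cD^*$ to $\cF$. Since $[\cG,A]=[\cG,g]$, it satisfies
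\[
\partial_tZ+i[\cG,Z]=-L^{-1}ZBZ
\]
as a form on $\cF$. Let $\eta(t)=\langle\Theta,(1-Z)\Theta\rangle$. By \eqref{eq:weak}, $\psi$ has the stated regularity, and both $\psi$ and $\eta$ can be differentiated by the product rule. We get
\begin{equation}\label{eq:derivatives}
\langle\xi,\partial_t\psi+i\cG\psi\rangle=-L^{-1}\langle Z\xi,B\psi\rangle,\qquad\eta'=L^{-1}\langle\psi,B\psi\rangle.
\end{equation}
Now \eqref{eq:B} and \eqref{eq:YZ} give
\[
\eta'\le C\nu(t)L^{-1}\|Y^{1/2}Z\Theta\|^2\le C\nu(t)\,\eta,
\]
so that $\eta(t)\le e^{C(1+\tau)}\eta(0)$ by Proposition \ref{prop:u}.

By \eqref{eq:AS} and the operator monotonicity of $x\mapsto x/(x+L)$,
\begin{equation}\label{eq:min}
L(1-Z)=\frac{LA}{A+L}\le\frac{2LS}{2S+L}\le2\min(S,L).
\end{equation}
Using $n^5/M^4\le n$ on the sectors $n\le M$, and $L\le n$ on the others, we find
\[
\min(S,L)\le2\Lambda\,\dG(1-\Delta)+\Lambda^4N^\beta.
\]
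Assumption \eqref{eq:hyp_Psi} says exactly that $\langle\Theta(0),\dG(1-\Delta)\Theta(0)\rangle\le C_0N^\beta$. Therefore $L\eta(t)\le C_\tau N^\beta$ on $[0,\tau]$.

Since $0\le1-Z\le1$ we have $\|\Theta-\psi\|^2\le\eta$, and $\|Y^{1/2}\psi\|^2\le4L\eta$ by \eqref{eq:YZ}. This proves \eqref{eq:main1}. Finally, \eqref{eq:YZ} and \eqref{eq:min} give $\|Y^{1/2}Z\xi\|^2\le8\langle\xi,S\xi\rangle$, so \eqref{eq:main2} follows from \eqref{eq:derivatives} and \eqref{eq:B}.
\end{proof}

\subsubsection{Bounds on the generator: proof of Lemma \ref{lem:bounds}}\label{sec:bounds}

We write $\jn{x}=(1-\Delta_x)^{1/2}$, where $x$ is the first variable, and $\|f\|_S=\|S^{1/2}f\|$ for vectors. The norm $\|K_2\|_{\op}$ is that of the operator with kernel $K_2$.

\medskip\noindent\textbf{Step 1: The kernels.}
We claim that $\|K_2\|_{\op}\le C\nu(t)$ and that, for some $\kappa=C_\tau\ge1$,
\begin{equation}\label{eq:kernels}
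\begin{aligned}
\|V\|_{L^\infty}+|\mu|+\|K_1\|_{\op}+\|K_2\|_{\op}&\le\kappa,\\
\|\jn{x}^{-1}K_2\|_{L^2}+\|\jn{x}^{-1}K_3\|_{\op}&\le\kappa N^{\beta/2},\\
\|\jn{x}^{-3/4}K_4\jn{x}^{-3/4}\|_{\op}&\le\kappa N^{3\beta/2},
\end{aligned}
\end{equation}
together with the same three bounds for the time derivatives of $V,\mu,K_1,\dots,K_4$.

By Proposition \ref{prop:u}, $u$ and $\partial_tu$ are bounded by $C_\tau$ in the algebra $H^2\subset L^\infty$. Hence $V$, $\mu$ and $W-w_N(x-y)$ are bounded by $C_\tau$ in $L^\infty$, and $Q$ is bounded by $C_\tau$ on $H^s$ for $|s|\le2$. The same is true of their time derivatives. Up to projections, $K_1$ and $K_2$ consist of the convolution with $w_N$ between two multiplications by $u$ or $\overline u$. Their operator norms are thus at most $C\|u\|_{L^\infty}^2$. The embeddings $L^{6/5}\subset H^{-1}$ and $H^{3/4}\subset L^4$, applied in $x$ for fixed $y$, give
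\begin{align*}
\|\jn{x}^{-1}w_N(x-y)f(x)f'(y)\|_{L^2(\R^6)}&\le C\|w_N\|_{L^{6/5}}\|f\|_{L^\infty}\|f'\|_{L^2},\\
\|\jn{x}^{-3/4}w_N(x-y)\jn{x}^{-3/4}\|_{\op}&\le C\|w_N\|_{L^2}.
\end{align*}
With \eqref{eq:scaling} this proves \eqref{eq:kernels}. A time derivative replaces one factor $u$, $Q$ or $W$ by $\partial_tu$, $\partial_tQ$ or the bounded function $\partial_tW$, so the same argument applies to the derivatives.

\medskip\noindent\textbf{Step 2: The quadratic terms.}
Since $\Lambda\cN\le S$, we have
\begin{equation}\label{eq:K1}
\|\dG(V-\mu)\|_S+\|\bK_1\|_S\le\kappa/\Lambda.
\end{equation}
For $\bK_2$ we prove directly a variant of \cite[Lemma 9]{NNS}. Let $f\in\cH^n$, $f'\in\cH^{n+2}$ and $k=(\Lambda-\Delta_x)^{-1/2}K_2$. We insert $(\Lambda-\Delta_x)^{\pm1/2}$ in
\[
2\langle f',\bK_2f\rangle=\int\langle a_xf',a^*(K_2(x,\cdot))f\rangle\,\dd x
\]
and use the Cauchy-Schwarz inequality and the commutation relations. This gives
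\begin{align*}
4|\langle f',\bK_2f\rangle|^2&\le\langle f',\dG(\Lambda-\Delta)f'\rangle\int\big(\|k(x,\cdot)\|_{L^2}^2\|f\|^2+\|a(k(x,\cdot))f\|^2\big)\,\dd x\\
&\le\|f'\|_S^2\,\big(\|k\|_{L^2}^2+n\|k\|_{\op}^2\big)\|f\|^2.
\end{align*}
Here $\|k\|_{L^2}^2\le\kappa^2N^\beta\le g(n)/\Lambda^2$ and $n\|k\|_{\op}^2\le n\|K_2\|_{\op}^2/\Lambda\le\|K_2\|_{\op}^2\,g(n)/\Lambda^2$. Different sectors are mapped to different sectors, so
\begin{equation}\label{eq:K2}
\|\bK_2\|_S\le(1+\|K_2\|_{\op})/\Lambda.
\end{equation}

\medskip\noindent\textbf{Step 3: The cubic term.}
For $f\in\cH^n$ and $f'\in\cH^{n+1}$ we have $\langle f',\bK_3f\rangle=n\sqrt{n+1}\,\langle f',(K_3\otimes1)f\rangle$ and $\sqrt{n+1}\,\|\jn{x}f'\|\le\|f'\|_S$. Hence
\[
N^{-1/2}|\langle f',\bK_3f\rangle|\le\kappa N^{(\beta-1)/2}\,n\,\|f'\|_S\|f\|.
\]
By \eqref{eq:g}, $N^{\beta-1}\le\Lambda^{-3}M^{-1}$. Considering $n\le M$ and $n>M$ separately, we see that $n^2/M\le\varepsilon(n)^2g(n)$. Therefore
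\begin{equation}\label{eq:K3}
N^{-1/2}\|\bK_3\,\varepsilon(\cN)^{-1}\|_S\le\kappa\Lambda^{-3/2}.
\end{equation}
In fact $n^2/M\le\varepsilon(n)^2g(n)/\Lambda$ by the same reasoning, so the right side of \eqref{eq:K3} can be replaced by $\kappa\Lambda^{-2}\le1/\Lambda$.

\medskip\noindent\textbf{Step 4: The quartic term.}
For $f\in\cH^n$, the last line of \eqref{eq:kernels} and the definition of $M$ give
\[
N^{-1}|\langle f,\bK_4f\rangle|\le\kappa N^{3\beta/2-1}n^2\|\jn{x}^{3/4}f\|^2=\kappa\Lambda^{-3}\,\frac nM\,\big\langle f,\dG\big((1-\Delta)^{3/4}\big)f\big\rangle.
\]
For $s\ge1$ we have $\frac nM s^{3/4}\le\varepsilon(n)\big(s+n^4/M^4\big)$. This is clear for $n\le M$, and it is Young's inequality for $n>M$. Since $\dG(1-\Delta)+\cN^5/M^4\le S$, and $\bK_4$ is symmetric and commutes with $\cN$, we obtain
\begin{equation}\label{eq:K4}
N^{-1}\|\bK_4\,\varepsilon(\cN)^{-1}\|_S\le\kappa\Lambda^{-3}\le1/\Lambda.
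\end{equation}
It is this step that determines the power $5$ in the penalty.

\medskip\noindent\textbf{Step 5: Conclusion.}
The bounds \eqref{eq:K1}--\eqref{eq:K4} use only \eqref{eq:kernels}, so they also hold for the time derivatives. With \eqref{eq:chi} and $\varepsilon\le1$, they give \eqref{eq:V1}. The terms with $\ell>0$ come from $\bK_2$ and $\bK_3$ only, so \eqref{eq:V2} follows from Steps 2 and 3 and $\|K_2\|_{\op}\le C\nu(t)$. Finally,
\[
\cG_N-\bH=\bK_1(\chi_1-1)+\big(\bK_2(\chi_2-1)+\bK_3\chi_3+\hc\big)+\bK_4\chi_4,
\]
and $|\chi_1-1|,|\chi_2-1|\le2\varepsilon$ by \eqref{eq:chi}, since $M\le N$. This gives \eqref{eq:V3}, where \eqref{eq:shift} is used for the adjoint terms.\qed

\subsection{Norm approximation}

The two regularized states both have small energy, so they can be compared directly.

\begin{lem}\label{lem:norm}
For $1\le L\le M$ and $t\le\tau$,
\[
\|\Phi_N(t)-\Phi(t)\|^2\le C_\tau N^\beta\Big(\frac1L+\sqrt{\frac LM}\Big).
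\]
\end{lem}

\begin{proof}
Let $\psi_N$ and $\psi$ be the vectors given by Proposition \ref{prop:main} for $(\cG_N,\Phi_N)$ and for $(\bH,\Phi)$. By \eqref{eq:main1}, the difference $\xi=\psi_N-\psi$ satisfies $\|S^{1/2}\xi\|^2\le C_\tau N^\beta$. Testing \eqref{eq:main2} against $\xi$ for both evolutions, we find
\[
\frac{\dd}{\dd t}\|\xi\|^2\le2\operatorname{Re}\langle\xi,-i\cG_N\psi_N+i\bH\psi\rangle+\frac{C_\tau N^\beta}L=2\operatorname{Im}\langle\psi_N,(\cG_N-\bH)\psi\rangle+\frac{C_\tau N^\beta}L.
\]
By \eqref{eq:V3}, the inequality $\varepsilon^2\le g/M$ and \eqref{eq:main1},
\[
|\langle\psi_N,(\cG_N-\bH)\psi\rangle|\le CM^{-1/2}\langle\psi_N,S\psi_N\rangle^{1/2}\langle g\psi,S\psi\rangle^{1/2}\le C_\tau N^\beta\sqrt{L/M}.
\]
Using \eqref{eq:main1} once more, $\|\xi-(\Phi_N-\Phi)\|^2\le C_\tau N^\beta/L$ at all times. Since $\Phi_N(0)=\Phi(0)$, the lemma follows by integrating in time.
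\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

We take $\tau=t$ and $\Lambda=C_\tau$ as in Proposition \ref{prop:main}. If $M<1$, then $N^{1-3\beta/2}\le C_\tau$, and both estimates are trivial because their left sides are at most $4$. We may therefore assume that $M\ge1$.

\subsubsection*{Proof of (1)}
As $U_N$ is unitary, the left side of \eqref{eq:norm} equals $\|\Phi_N-\mathds 1(\cN\le N)\Phi\|^2$, which is at most $\|\Phi_N-\Phi\|^2$. Lemma \ref{lem:norm} with $L=M^{1/3}$ bounds it by
\[
C_\tau N^\beta M^{-1/3}\le C_\tau N^{-(2-9\beta)/6}.
\]

\subsubsection*{Proof of (2)}
Write $\Gamma=\Gamma^{(1)}_{\Psi_N(t)}$ and $\Phi_N=(f_n)_{n=0}^N$. We have
\[
\Gamma-P=Q\Gamma Q-\tr(Q\Gamma Q)P+Q\Gamma P+P\Gamma Q,\qquad\tr(Q\Gamma Q)=\langle\Phi_N,\cN\Phi_N\rangle/N.
\]
Let $O=\mathds 1(\cN\le N)\sqrt{(\cN+1)/N}$. For every normalized $v\perp u$,
\[
|\langle v,\Gamma u\rangle|=\frac1N\big|\big\langle\Phi_N,\sqrt{N-\cN}\,a(v)\Phi_N\big\rangle\big|\le\sum_{n=0}^{N-1}\sqrt{\frac{n+1}N}\,\|f_n\|\,\|f_{n+1}\|\le\langle\Phi_N,O\Phi_N\rangle.
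\]
Since $\|Q\Gamma P\|_{\mathfrak S_1}=\|Q\Gamma u\|$ and $\cN/N\le O$ on $\cF^{\le N}$, we conclude that
\[
\|\Gamma-P\|_{\mathfrak S_1}\le4\langle\Phi_N,O\Phi_N\rangle.
\]
The square root is inside the expectation, so the regularization error enters quadratically. Indeed, let $\psi_N$ be given by Proposition \ref{prop:main} with $L=M$. As $0\le O\le2$, $O^2\le S/N$ and $\|\psi_N\|\le1$, estimate \eqref{eq:main1} gives
\[
\langle\Phi_N,O\Phi_N\rangle\le2\langle\psi_N,O\psi_N\rangle+4\|\Phi_N-\psi_N\|^2\le C_\tau\Big(N^{(\beta-1)/2}+\frac{N^\beta}M\Big).
\]
Since $N^\beta/M=\Lambda^3N^{-(2-5\beta)/2}$, this is \eqref{eq:trace}.\qed

\end{document}
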